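# Mean square stability and classical solutions of the master equation with controlled common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the master equation of a forward-backward system of conditional McKean-Vlasov type. Every running coefficient, including the volatility of the common noise, may depend on the three unknowns $(X,Y,Z)$ and on their joint conditional law. The second-order coefficients then depend on both $\partial_xU$ and $\partial_\mu U$, through a nonlocal algebraic equation. For bounded volatility, on any time horizon and without ellipticity, we prove that there is a classical solution with a nondegenerate algebraic equation if and only if the system is stable in mean square. We deduce short time solvability under a sharp condition on the Lipschitz constants, and global solvability for monotone systems. This applies to mean field games and to McKean-Vlasov control with controlled common noise.

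**MSC Classification:** Primary 60H30; secondary 35Q89, 49N80, 93E20.

## 1. Introduction

Equilibria of large populations of controlled players are described by the master equation of Lions, a PDE on $\mathbb R^d\times\mathcal P_2(\mathbb R^d)$. Its characteristics form a forward-backward system for $\theta=(X,Y,Z)$:

$$
\begin{cases}
dX_s=b(\theta_s,[\theta_s])\,ds+\sigma(\theta_s,[\theta_s])\,dW_s,& X_t=\xi,\\
dY_s=-f(\theta_s,[\theta_s])\,ds+Z_s\,dW_s,& Y_T=g(X_T,[X_T]).
\end{cases}\tag{1.1}
$$

Here $[\,\cdot\,]$ is the conditional law given the common part of the noise $W$.

Chassagneux, Crisan and Delarue [6] constructed classical solutions by differentiating the flow of (1.1). In their work there is no common noise, the law of $Z$ does not appear, and $\sigma$ is bounded and independent of $Z$. They obtain a solution when $T$ is below a threshold depending only on the Lipschitz constants. They continue it as long as the decoupling field stays Lipschitz in $L^2$.

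Common noise was then treated in [3, 5], displacement monotone games in [9], and games of controls in [11]. The closest later work is the local theory of Mou, Zhang and Zhou [15], for systems with common noise and with $\sigma$ independent of $Z$. By enlarging the backward unknown, they also reach games with controlled idiosyncratic volatility, provided that it is positive definite and that the common noise is uncontrolled. A global result under Lasry-Lions monotonicity is given in [14]. The classical solutions in [1, 10] allow a degenerate volatility, but not a controlled one.

When the players control their volatility, the Pontryagin principle makes $\sigma$ a function of $Z$. The $L^2$ theory of such systems is classical [8, 16, 17]. In finite dimension, the associated PDE is coupled with an algebraic equation, as in Wu and Yu [19]. However, differentiating the flow twice requires the first derivative of $Z$ to lie in $L^4(ds\otimes d\mathbb P)$. The $L^2$ theory does not provide this, and shortening the time interval does not make the dependence on $Z$ small. With a common noise the difficulty is infinite dimensional, because $Z$ contains $\partial_\mu U$.

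The purpose of this paper is to show that the $L^2$ theory is nevertheless exactly what is needed. Theorem 2.3 identifies classical solvability on $[0,T]$ with a mean square stability estimate for (1.1). The short time theorem and the continuation criterion of [6] then extend to the full system (1.1). Monotone systems have global classical solutions, even when the common noise is controlled.

The proof has three main steps. We first average difference quotients of the flow over widely separated scales, as in the Banach-Saks theorem. Their linearization errors are almost orthogonal, and this gives a uniform modulus of continuity for the gradient of $U$. Next, this modulus supplies the missing small constant on short intervals, and Garsia's energy inequality turns it into a Lipschitz bound for the distance $W_4$. Finally, the symmetry of second differences improves $W_4$ to $W_1$, which leads to bounded second-order Lions derivatives.

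Several tools are borrowed. The use of a tagged particle comes from [2, 6], and pointwise representations of $\partial_\mu U$ by linear systems from [2, 15]. Estimates like our stability condition are known in numerical analysis as a posteriori estimates [18]. We verify it by the standard arguments of [4, 7, 8, 17].

Section 2 states the results and compares the assumptions with those of [6]. Section 3 proves uniqueness and the necessity of stability, and Section 4 proves its sufficiency. Section 5 contains the stability criteria and the application to control. The Appendix contains three technical proofs and an example of blow-up.

## 2. Set-up and overview of the results

Let $\Omega=\Omega^0\times\Omega^1$. The first factor is the Wiener space of the common noise $W^0$. The second is the product of $(0,1)$, whose points we call *labels*, with the Wiener space of the idiosyncratic noise $W^1$. We put $W=(W^0,W^1)$, of dimension $n$, and split a matrix $M$ with $n$ columns accordingly as $(M^0,M^1)$. The completed $\sigma$-field $\mathcal F_t$ is generated by the label and by $W$ up to time $t$.

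For a random variable $\chi$, we write $[\chi]$ for the law of $\chi(\omega^0,\cdot)$. Replacing $\Omega^1$ by a duplicate gives a copy $\hat\chi$, and $\hat{\mathbb E}$ is the expectation over the duplicate. All finite dimensional norms are Euclidean.

### 2.1. Stability

A *triple* on $[t,T]$ is an adapted process $\theta=(X,Y,Z)$ with values in $\mathbb R^d\times\mathbb R^m\times\mathbb R^{m\times n}$ such that

$$dX_s=X^\bullet_s\,ds+X^\circ_s\,dW_s,\qquad dY_s=-Y^\bullet_s\,ds+Z_s\,dW_s,$$

with square integrable initial values and integrands. We set

$$\|\theta\|^2=\mathbb E\Big[\sup_s|X_s|^2+\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds\Big].$$

To treat running and terminal terms together, let $\mathbb L^p=L^p((ds+\delta_T)\otimes\mathbb P)$. For $s<T$, put $(\mathcal I\theta)_s=(X^\bullet_s,X^\circ_s,Y^\bullet_s)$ and $h=(b,\sigma,f)$. At $s=T$, put $(\mathcal I\theta)_T=Y_T$ and $h=g$, and read $\theta_T$ as $X_T$. The *residual* of $\theta$ is

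$$\mathcal R\theta=\mathcal I\theta-h(\theta,[\theta])\in\mathbb L^2.$$

Thus (1.1) says that $X_t=\xi$ and $\mathcal R\theta=0$.

**Definition 2.1.** The system (1.1) is *stable* on $[0,T]$ if there is a constant $K$ with the following property. For all $t\in[0,T]$ and $\xi\in L^2(\mathcal F_t)$ there is a solution $\theta^{t,\xi}$, and every triple $\theta$ on $[t,T]$ satisfies

$$\|\theta-\theta^{t,\xi}\|\le K\big(\|X_t-\xi\|_2+\|\mathcal R\theta\|_{\mathbb L^2}\big).\tag{2.1}$$

### 2.2. The master equation

We write $\partial_\mu$ for the Lions derivative. A function $h(w,\nu)$ is in $\mathcal C^2_b$ if

$$\partial_wh,\quad\partial_\mu h(v),\quad\partial^2_{ww}h,\quad\partial_w\partial_\mu h(v)=\partial_\mu\partial_wh(v),\quad\partial_v\partial_\mu h(v),\quad\partial^2_\mu h(v,v')$$

exist, are bounded, and are jointly continuous, $\mathcal P_2$ being equipped with $W_2$. Then $h$, $\partial_wh$ and $\partial_\mu h$ are Lipschitz, with the distance $W_1$ on measures. The function $h$ itself may be unbounded. A function $U(t,x,\mu)$ is in $\mathcal C^{1,2}_b$ if these derivatives are bounded and continuous jointly with $t$, and if $U$ and $\partial_tU$ are continuous.

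The unknowns are an $\mathbb R^m$-valued function $U$ and an $\mathbb R^{m\times n}$-valued function $V$ of $(t,x,\mu)$. Given $(t,\mu)$, let $w(v)=(v,U(t,v,\mu),V(t,v,\mu))$, and let $\nu$ be the image of $\mu$ by $w$. Abbreviate $b(w(v),\nu)$ as $b(v)$, and likewise for $\sigma$ and $f$. The master equation is

$$
\begin{aligned}
&\partial_tU+\partial_xU\,b(x)+\tfrac12\partial^2_{xx}U:\sigma\sigma^\dagger(x)+f(x)\\
&\quad+\int\Big[\partial_\mu U(v)\,b(v)+\tfrac12\partial_v\partial_\mu U(v):\sigma\sigma^\dagger(v)+\partial_x\partial_\mu U(v):\sigma^0(x)\sigma^0(v)^\dagger\Big]d\mu(v)\\
&\quad+\tfrac12\iint\partial^2_\mu U(v,v'):\sigma^0(v)\sigma^0(v')^\dagger\,d\mu(v)\,d\mu(v')=0,
\end{aligned}\tag{2.2}
$$

with $U(T,\cdot)=g$. It is coupled with the algebraic equation

$$V=\partial_xU\,\sigma(x)+\Big(\int\partial_\mu U(v)\,\sigma^0(v)\,d\mu(v),\ 0\Big).\tag{2.3}$$

To lift (2.3) to random variables, put

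$$
\begin{aligned}
Q_t(\xi)\Sigma&=\partial_xU(t,\xi,[\xi])\,\Sigma+\big(\hat{\mathbb E}[\partial_\mu U(t,\xi,[\xi])(\hat\xi)\,\hat\Sigma^0],\,0\big),\\
A_t(\xi,\zeta)&=\zeta-Q_t(\xi)\,\sigma(\phi,[\phi]),\qquad\text{where }\phi=(\xi,U(t,\xi,[\xi]),\zeta).
\end{aligned}
$$

**Definition 2.2.** A *regular solution* is a solution $(U,V)$ of (2.2)–(2.3) such that $U\in\mathcal C^{1,2}_b$, $V$ is bounded and continuous, and, for some $C$,

$$\|\zeta-V(t,\xi,[\xi])\|_2\le C\|A_t(\xi,\zeta)\|_2,\qquad t\in[0,T],\quad\xi,\zeta\in L^2(\Omega^1).\tag{2.4}$$

Condition (2.4) says that the algebraic equation is nondegenerate. It holds automatically when $\sigma$ depends neither on $Z$ nor on its law.

### 2.3. Assumptions

The following two assumptions are in force throughout.

**Assumption (H).** The functions $b,\sigma,f,g$ belong to $\mathcal C^2_b$.

**Assumption (Hσ).** The function $\sigma(x,y,0,\nu)$ is bounded over all $(x,y)$ and all $\nu$ whose $z$-marginal is $\delta_0$.

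Assumption (Hσ) is weaker than the boundedness required in [6], since it allows linear growth in $z$. Assumption (H) is essentially the regularity class of [15], and it is not comparable with that of [6]. It asks for no Lipschitz continuity of the second derivatives. On the other hand, it asks for uniform rather than $L^2$ bounds on the measure derivatives, and for the derivative $\partial^2_\mu$, which now appears in the equation.

### 2.4. Main results

**Theorem 2.3.** *Let $T>0$ be arbitrary.*

*(i) If (1.1) is stable on $[0,T]$, then the master equation has a regular solution. The function $V$ is Lipschitz in $(x,\mu)$ for $W_1$, uniformly in time. Every solution of (1.1) satisfies $Y_s=U(s,X_s,[X_s])$ and $Z_s=V(s,X_s,[X_s])$.*

*(ii) Conversely, if $\sigma$ is bounded and the master equation has a regular solution, then (1.1) is stable on $[0,T]$.*

No regularity is lost: $U(t,\cdot)$ belongs to the same class as $g$.

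**Theorem 2.4.** *There is at most one regular solution.*

Let $L$ be a Lipschitz constant of the coefficients, with the distance $W_2$ on measures. Let $\ell_g$ be the Lipschitz constant in $L^2$ of $X\mapsto g(X,[X])$. Let $\ell_\sigma$ be that of $Z\mapsto\sigma(\theta,[\theta])$, uniformly in $(X,Y)$. In [6], $\ell_\sigma=0$.

**Theorem 2.5.** *In each of the following cases, (1.1) is stable, so that the master equation has a unique regular solution on $[0,T]$.*

*(i) (Short horizons.) We have $\ell_\sigma\ell_g\le\kappa<1$ and $T\le c$, where $c>0$ depends only on $L$ and $\kappa$.*

*(ii) (Continuation.) The system (1.1) is uniquely solvable for all $(t,\xi)$, and $\|Y^{t,\xi}_t-Y^{t,\xi'}_t\|_2\le\Lambda\|\xi-\xi'\|_2$ for a constant $\Lambda$ with $\ell_\sigma\Lambda<1$.*

*(iii) (Monotone systems, any $T$.) There are $G\in\mathbb R^{m\times d}$ and $C>0$ with the following property. For square integrable random variables $\theta,\theta'$, let $\Delta$ denote increments between them, so that $\Delta b=b(\theta,[\theta])-b(\theta',[\theta'])$. The quantities*

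$$q=\mathbb E\big[\langle G\Delta X,\Delta f\rangle-\langle G\Delta b,\Delta Y\rangle-\langle G\Delta\sigma,\Delta Z\rangle\big],\qquad q_g=\mathbb E\langle G\Delta X,\Delta g\rangle$$

*are nonnegative, and one of the following holds for all $\theta,\theta'$:*

$$\text{(a)}\ \ \|\Delta b\|_2^2+\|\Delta\sigma\|_2^2\le C(q+\|\Delta X\|_2^2),\qquad\text{(b)}\ \ \|\Delta X\|_2^2\le C\min(q,q_g).$$

The threshold $\kappa<1$ is sharp. In dimension one, take $b=f=0$, $g(x)=x$ and $\sigma(z)=1+z$. Then (2.3) reads $V=1+V$ at time $T$. Moreover, in contrast with [6], a Lipschitz bound on $U$ does not prevent blow-up, even together with (2.4).

**Proposition 2.6.** *There is a smooth, bounded, uniformly elliptic $\sigma(z)$ with the following property when $b=f=0$. For every $T>0$ there is a smooth $g(x)$ in $\mathcal C^2_b$ for which a regular solution exists on $[t,T]$ for every $t>0$, but not on $[0,T]$. The gradient $\partial_xU$ and the constant in (2.4) are bounded independently of $t$ and $T$.*

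### 2.5. Notations

We write $\mathbb E_s$ for the conditional expectation given $\mathcal F_s$, and $\chi^*=\sup_s|\chi_s|$ for a process. For a random variable $\chi$, we use the *random* quantity

$$|\chi|_p=|\chi|+(\hat{\mathbb E}|\hat\chi|^p)^{1/p}.$$

Its $L^r$ norm is at most $2\|\chi\|_r$ when $r\ge p$. For $\mu,\mu'\in\mathcal P_2$, the distance $W_4(\mu,\mu')\in[0,\infty]$ is the infimum of $\|\xi-\xi'\|_4$ over all couplings. The constant $C$ may change from line to line.

## 3. Chain rule – proofs of Theorem 2.3(ii) and Theorem 2.4

We use the Itô formula along conditional laws [5, Theorem 4.17]. Let $\Phi\in\mathcal C^{1,2}_b$. Let $X,\tilde X$ be Itô processes with square integrable initial values and drifts, and with bounded volatilities. Then $\Phi(s,\tilde X_s,[X_s])$ is an Itô process with volatility

$$\partial_x\Phi\,\tilde X^\circ_s+\big(\hat{\mathbb E}[\partial_\mu\Phi(\hat X_s)(\hat X^\circ_s)^0],\,0\big).$$

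Its drift is the left-hand side of (2.2) for $\Phi$, without $f$. In that expression, $(x,b(x),\sigma(x))$ is replaced by $(\tilde X_s,\tilde X^\bullet_s,\tilde X^\circ_s)$, and $(v,b(v),\sigma(v))$ is integrated against $[X_s,X^\bullet_s,X^\circ_s]$.

**Lemma 3.1.** *Let $(U,V)$ be a regular solution, and put $\mathrm w_s(\xi)=(\xi,U(s,\xi,[\xi]),V(s,\xi,[\xi]))$. For every $(t,\xi)$, the system (1.1) has a solution of the form $\theta^{t,\xi}_s=\mathrm w_s(X_s)$, with bounded volatility. For every $R$, the estimate (2.1) holds for all triples with $|X^\circ|\le R$, with a constant depending on $R$.*

*Proof. First step.* Take $\zeta=V(s,\xi',[\xi'])$ in (2.4). We have $A_s(\xi',\zeta)=0$, and the value of $\sigma$ in this expression is bounded by (Hσ). Since $U$, $\partial_xU$ and $\partial_\mu U$ are Lipschitz, we get $\|A_s(\xi,\zeta)\|_2\le C\|\xi-\xi'\|_2$. Hence $\mathrm w_s$ is Lipschitz in $L^2$.

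Picard iteration therefore solves the forward equation of (1.1) with $\theta_s=\mathrm w_s(X_s)$. The chain rule and (2.2)–(2.3) give the backward equation.

*Second step.* Let $\theta$ be a triple with $|X^\circ|\le R$. Set

$$\bar\theta_s=\mathrm w_s(X_s),\qquad D=Y-\bar Y,\qquad S_s=Z_s-Q_s(X_s)X^\circ_s,\qquad r_s=\|(\mathcal R\theta)_s\|_2.$$

Applying (2.4) conditionally on $W^0$ with $\zeta=Z_s$, we obtain

$$\|\theta_s-\bar\theta_s\|_2\le C(\|D_s\|_2+\|S_s\|_2+r_s).$$

By the chain rule, $D$ has volatility $S$, and its terminal value is $(\mathcal R\theta)_T$. By (2.2), its drift has $L^2$ norm at most $C_R(\|\theta_s-\bar\theta_s\|_2+r_s)$. Here the bound on the volatilities is used to control the quadratic terms.

Itô's formula for $|D|^2$, with the Gronwall and Burkholder-Davis-Gundy (BDG) inequalities, gives $\|\theta-\bar\theta\|\le C_R\|\mathcal R\theta\|_{\mathbb L^2}$. So $X$ solves the Lipschitz equation of the first step up to errors of this size. Gronwall's lemma yields (2.1). ∎

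*Proof of Theorem 2.4.* Two regular solutions generate two solutions of (1.1) with bounded volatility, which coincide by Lemma 3.1. So the two functions $U(t,\cdot,\mu)$ agree on the support of $\mu$. Measures with full support are dense, so they agree everywhere. By (2.4), the same argument applies to $V$. ∎

*Proof of Theorem 2.3(ii).* Given any triple, subtract $\int_t^\cdot(X^\circ-\sigma(\theta,[\theta]))\,dW$ from $X$. This changes both the triple and its residual by at most $C\|\mathcal R\theta\|_{\mathbb L^2}$. The new volatility is bounded by $\|\sigma\|_\infty$, so Lemma 3.1 applies. ∎

## 4. Smoothness of the decoupling field – proof of Theorem 2.3(i)

In this section, (1.1) is stable. Constants depend only on $K$, $T$, the dimensions, and the bounds in (H) and (Hσ).

### 4.1. The doubled system

We adjoin to (1.1) a tagged particle $\tilde\theta$. It follows the same equations, but with $[\theta]$ as measure argument:

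$$\mathcal I\theta=h(\theta,[\theta]),\qquad\mathcal I\tilde\theta=h(\tilde\theta,[\theta]).$$

This *doubled system* is again of the form (1.1), and it satisfies (H) and (Hσ). We write $\mathbf h$ for its coefficients, $\Theta=(\theta,\tilde\theta)=(\mathbf X,\mathbf Y,\mathbf Z)$ for its unknown, and $\Xi=(\xi,\tilde\xi)$ for its initial condition. The next three lemmas are proved in the Appendix.

**Lemma 4.1.** *The doubled system is stable.*

**Lemma 4.2.** *There are triples $\theta^{t,x,\mu}$, depending only on the increments of $W$ after $t$ and Lipschitz in $(x,\mu)$ for $W_2$, such that*

$$\Theta^{t,\Xi}=(\theta^{t,\xi,[\xi]},\theta^{t,\tilde\xi,[\xi]})\qquad\text{for all }\Xi\in L^2(\mathcal F_t).$$

We define

$$U(t,x,\mu)=Y^{t,x,\mu}_t,\qquad\mathbf U_t(\Xi)=\big(U(t,\xi,[\xi]),U(t,\tilde\xi,[\xi])\big).$$

By uniqueness, $\Theta^{t,\Xi}=\Theta^{s,\mathbf X_s}$ on $[s,T]$. In particular, $\mathbf Y_s=\mathbf U_s(\mathbf X_s)$.

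**Lemma 4.3.** *Let $\Theta$ be a doubled triple on $[t,t']$, and let $(r^b,r^\sigma,r^f)$ be the running part of its residual. Then, on $[t,t']$,*

$$\|\Theta-\Theta^{t,\Xi}\|^2\le C\,\mathbb E\Big[|\mathbf X_t-\Xi|^2+\Big(\int_t^{t'}(|r^b|+|r^f|)\,ds\Big)^2+\int_t^{t'}|r^\sigma|^2ds+|\mathbf Y_{t'}-\mathbf U_{t'}(\mathbf X_{t'})|^2\Big].$$

When $\Xi\in L^2(\mathcal F_0)$, we extend $\Theta^{t,\Xi}$ to $[0,t]$ by the constant $(\Xi,\mathbf U_t(\Xi),0)$. For $t'<t$, the extension has residual $O(\sqrt{t-t'})$ on $[t',T]$, uniformly for $\Xi$ in bounded sets. By stability, $(t,\Xi)\mapsto\Theta^{t,\Xi}$ is continuous.

### 4.2. First-order derivatives

Let $\Xi\in L^2(\mathcal F_0)$ and $\Theta=\Theta^{t,\Xi}$. For a doubled triple $\vartheta=(\mathcal X,\mathcal Y,\mathcal Z)$ on $[0,T]$, the linearized residual is

$$\mathcal L\vartheta=\mathcal L_{t,\Xi}\vartheta=\mathcal I\vartheta-\mathbf 1_{\{s\ge t\}}\Big(\partial_w\mathbf h(\Theta,[\Theta])\vartheta+\hat{\mathbb E}\big[\partial_\mu\mathbf h(\Theta,[\Theta])(\hat\Theta)\hat\vartheta\big]\Big).$$

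If $\Delta=\Theta^{t,\Xi'}-\Theta^{t,\Xi}$ and $\mathcal L'=\mathcal L_{t,\Xi'}$, then (H) gives

$$|\mathcal L\Delta|\le C(1\wedge|\Delta|_2)|\Delta|_2,\qquad|(\mathcal L'-\mathcal L)\vartheta|\le C(1\wedge|\Delta|_2)|\vartheta|_2.\tag{4.1}$$

**Lemma 4.4.**

*(i) We have $\|\vartheta\|\le C(\|\mathcal X_0\|_2+\|\mathcal L\vartheta\|_{\mathbb L^2})$. The map $\vartheta\mapsto(\mathcal X_0,\mathcal L\vartheta)$ has closed range.*

*(ii) For $\Gamma\in L^2(\mathcal F_0)$, the derivative $\partial_\Gamma\Theta$ of $\Theta^{t,\Xi+\varepsilon\Gamma}$ at $\varepsilon=0$ exists for $\|\cdot\|$. It satisfies $\mathcal L\,\partial_\Gamma\Theta=0$.*

*(iii) Suppose that $(t_j,\Xi_j)\to(t,\Xi)$ and $(\mathcal X^j_0,\mathcal L_{t_j,\Xi_j}\vartheta_j)\to(\Gamma,J)$ in $L^2\times\mathbb L^2$. Then $\vartheta_j$ converges to a triple $\vartheta$ with $(\mathcal X_0,\mathcal L\vartheta)=(\Gamma,J)$.*

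*Proof.* (i) By dominated convergence, $\Theta+\varepsilon\vartheta$ has residual $\varepsilon\mathcal L\vartheta+o(\varepsilon)$ on $[t,T]$. Stability therefore bounds $\vartheta$ on $[t,T]$ in terms of $\mathcal X_t$ and $\mathcal L\vartheta$. On $[0,t)$ we have $\mathcal I\vartheta=\mathcal L\vartheta$. This bounds $\mathcal X$ from its initial value, and $(\mathcal Y,\mathcal Z)$ from $\mathcal Y_t$.

If $(\mathcal X^j_0,\mathcal L\vartheta_j)$ converges, then $\vartheta_j$ and $\mathcal I\vartheta_j$ are Cauchy. So the range is closed, and hence weakly closed.

(ii) Let $a_\varepsilon$ be the difference quotient. By (4.1), $\mathcal La_\varepsilon$ is bounded in $\mathbb L^2$ and is $O(\varepsilon)$ in $\mathbb L^1$. It thus tends weakly to $0$ in $\mathbb L^2$. Hence $(\Gamma,0)$ is the image of some $\vartheta$. Since $\Theta+\varepsilon\vartheta$ has residual $o(\varepsilon)$, stability gives $a_\varepsilon\to\vartheta$.

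(iii) Write $\mathcal L_j=\mathcal L_{t_j,\Xi_j}$. For every $\vartheta$ we have $|(\mathcal L_j-\mathcal L)\vartheta|\le\rho_j|\vartheta|_2$, where $\rho_j$ is bounded and tends to $0$ in measure. The sequence $\vartheta_j$ is bounded by (i). As in (ii), it follows that $\mathcal L\vartheta_j\to J$ weakly, so $(\Gamma,J)$ is the image of some $\vartheta$. Then $\mathcal L_j(\vartheta_j-\vartheta)\to0$ strongly, and (i) concludes. ∎

We do not need to know that $\mathcal L$ is onto.

Fix $(t,\mu)$ and $\xi$ with law $\mu$. Write $\theta^y=\theta^{t,y,\mu}$ and $\nu=[\theta^{t,\xi}]$, and put

$$H^y=\mathbf 1_{\{s\ge t\}}\partial_wh(\theta^y,\nu),\qquad\hat H^{y,u}=\mathbf 1_{\{s\ge t\}}\partial_\mu h(\theta^y,\nu)(\hat\theta^u).$$

A *field* is a bounded continuous family $(\vartheta^y)_{y\in\mathbb R^d}$ of triples on $[0,T]$ that do not depend on the label. For $\iota\in\{0,1\}$, define

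$$(\mathcal M^\iota\vartheta)^y=\mathcal I\vartheta^y-H^y\vartheta^y-\iota\int\hat{\mathbb E}[\hat H^{y,u}\hat\vartheta^u]\,d\mu(u).$$

Then

$$\mathcal L_{t,(\xi,x)}(\iota\vartheta^\xi,\vartheta^x)=\big(\iota(\mathcal M^\iota\vartheta)^\xi,(\mathcal M^\iota\vartheta)^x\big).\tag{4.2}$$

For a kernel $J(v)$ acting linearly on $\mathbb R^d$ and for $\xi,\chi\in L^2(\mathcal F_0)$, we write

$$J[\chi]=\int J(v)\,c\ d[\xi,\chi](v,c).$$

Let $F(t,a,\mu)$ take values in a normed space, with $a$ a Euclidean variable. We say that $F$ is *of class $\mathcal C^1_b$* if it is continuous, has a bounded continuous derivative in $a$, and has a bounded continuous kernel $\partial_\mu F(t,a,\mu)(v)$ such that

$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}F(t,a,[\xi+\varepsilon\chi])=\partial_\mu F[\chi]\qquad\text{for all bounded }\chi.$$

For finite dimensional $F$, integration along segments shows that this kernel is the Lions derivative.

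**Lemma 4.5.** *Let $J^y(v)$ be an $\mathbb L^2$-valued kernel that does not depend on the label. Assume that it is bounded and continuous in $(t,y,\mu,v)$, and possibly in a further Euclidean parameter. Assume also that, for all $(t,\xi,x)$ and all bounded $\chi$, there is $\vartheta_\chi$ with*

$$\mathcal X_0=0,\qquad\mathcal L_{t,(\xi,x)}\vartheta_\chi=(\iota J^\xi[\chi],J^x[\chi]).$$

*Then there are fields $\eta(v)$ with $\mathcal X_0=0$ and $\mathcal M^\iota\eta(v)=J(v)$. They are bounded and continuous in all variables, and the tagged component of $\vartheta_\chi$ is $\eta^x[\chi]$.*

*Proof.* Let $v$ belong to the support of $\mu$. Take for $\chi$ a basis vector times the normalized indicator of $\{|\xi-v|<r\}$, and let $r\to0$. Since the range is closed, the equation $\mathcal L\vartheta=(\iota J^\xi(v),J^x(v))$ has a solution with $\mathcal X_0=0$, column by column.

For any other $v$, approximate $\xi$ by variables having an atom at $v$ and use Lemma 4.4(iii). By Lemma 4.4, the solution is unique, bounded and continuous. Integrating it in $v$ gives $\vartheta_\chi$.

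It remains to identify its form. Lemma 4.4(i) also holds for (1.1) alone. So the first component does not depend on $x$, and it vanishes if $\iota=0$. Lemma 4.4(i), applied to pairs $(0,\tilde\vartheta)$, gives uniqueness for the tagged equation with any $\tilde\xi$. For $\tilde\xi=x$, that equation does not involve the label, so neither does its solution $\eta^x(v)$.

If $\iota=1$, the first component and $\eta^\xi(v)$ both solve the tagged equation with $\tilde\xi=\xi$, so they coincide. Thus $\mathcal M^\iota\eta(v)=J(v)$. This equation involves $\xi$ only through $\mu$. ∎

**Proposition 4.6.** *The map $(t,x,\mu)\mapsto\theta^{t,x,\mu}$ is of class $\mathcal C^1_b$ for $\|\cdot\|$, and*

$$\mathcal M^0\partial_x\theta=0,\qquad\mathcal M^1\partial_\mu\theta(v)=J(v),\qquad\text{where }J^y(v)=\hat{\mathbb E}[\hat H^{y,v}\partial_x\hat\theta^v].\tag{4.3}$$

*In particular, $U$ is of class $\mathcal C^1_b$.*

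*Proof.* The statements on $\partial_x\theta$ follow from Lemma 4.4 with $\Gamma=(0,e)$, $e\in\mathbb R^d$. The triple $\partial_{(\chi,0)}\Theta-(\partial_x\theta^\xi\chi,0)$ has $\mathcal X_0=0$, and its linearized residual is $(J^\xi[\chi],J^x[\chi])$. So Lemma 4.5 applies with $\iota=1$. ∎

Let $\mathbf P_t(\Xi)\Gamma$ denote the derivative of $\mathbf U_t$ at $\Xi$ in the direction $\Gamma$. Then $\partial_\Gamma\mathbf Y_s=\mathbf P_s(\mathbf X_s)\partial_\Gamma\mathbf X_s$ for $s\ge t$. Apply Lemma 4.3 to $\Theta+\varepsilon\vartheta$ and let $\varepsilon\to0$. For every doubled triple $\vartheta$ on $[t,t']$, this gives

$$\|\vartheta\|^2\le C\,\mathbb E\Big[|\mathcal X_t|^2+\int_t^{t'}|\mathcal L\vartheta|^2ds+|\mathcal Y_{t'}-\mathbf P_{t'}(\mathbf X_{t'})\mathcal X_{t'}|^2\Big].\tag{4.4}$$

### 4.3. The algebraic equation

Let $\mathbf Q_t$ and $\mathbf A_t$ be the operators of Section 2.2 for the doubled system and its decoupling field $\mathbf U$.

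**Proposition 4.7.** *Equation (2.3) has a bounded continuous solution $V$. With $\mathbf V_t(\Xi)=(V(t,\xi,[\xi]),V(t,\tilde\xi,[\xi]))$, we have*

$$\|\boldsymbol\zeta-\mathbf V_t(\Xi)\|_2\le C\|\mathbf A_t(\Xi,\boldsymbol\zeta)\|_2,\qquad\Xi,\boldsymbol\zeta\in L^2(\Omega^1).\tag{4.5}$$

*Moreover, $\mathbf Z_s=\mathbf V_s(\mathbf X_s)$ almost everywhere along every solution.*

Taking equal components in (4.5) gives (2.4).

*Proof. First step.* Let $\Xi,\Sigma\in L^2(\mathcal F_t)$ and $B=W_{t+\tau}-W_t$. The first derivatives of $U$ are bounded and continuous, and the family $\tau^{-1/2}\Sigma B$ is uniformly square integrable. Also, $\hat{\mathbb E}$ annihilates the idiosyncratic increment. Hence, in $L^2$,

$$\mathbf U_{t+\tau}(\Xi+\Sigma B)=\mathbf U_{t+\tau}(\Xi)+(\mathbf Q_t(\Xi)\Sigma)B+o(\sqrt\tau).\tag{4.6}$$

Along a solution, let $s$ be a Lebesgue point of the $L^2$-valued function $(\mathbf X^\circ,\mathbf Z)$, and take $B=W_{s+\tau}-W_s$. Up to $o(\sqrt\tau)$, the increments of $\mathbf X$ and $\mathbf Y$ over $[s,s+\tau]$ are $\mathbf X^\circ_sB$ and $\mathbf Z_sB$. Compare with (4.6), and subtract conditional expectations given $\mathcal F_s$. This gives

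$$\mathbf A_s(\mathbf X_s,\mathbf Z_s)=0\qquad\text{for almost every }s.\tag{4.7}$$

*Second step.* Let $t<T$ and $\Xi,\boldsymbol\zeta\in L^2(\mathcal F_0)$. Let $\Sigma$ be the volatility evaluated at $(\Xi,\mathbf U_t(\Xi),\boldsymbol\zeta)$. On $[t,t+\tau]$, consider the triple

$$\big(\Xi+\Sigma(W_s-W_t),\ \mathbf U_{t+\tau}(\Xi)+\boldsymbol\zeta(W_s-W_t),\ \boldsymbol\zeta\big).$$

In Lemma 4.3, its drift residuals contribute $O(\tau^2)$ and its volatility residual contributes $o(\tau)$. By (4.6), its terminal mismatch is $\mathbf A_t(\Xi,\boldsymbol\zeta)B+o(\sqrt\tau)$. Therefore

$$\limsup_{\tau\to0}\frac1\tau\int_t^{t+\tau}\|\mathbf Z^{t,\Xi}_s-\boldsymbol\zeta\|_2^2\,ds\le C\|\mathbf A_t(\Xi,\boldsymbol\zeta)\|_2^2.$$

The triangle inequality yields

$$\|\boldsymbol\zeta-\boldsymbol\zeta'\|_2\le C\big(\|\mathbf A_t(\Xi,\boldsymbol\zeta)\|_2+\|\mathbf A_t(\Xi,\boldsymbol\zeta')\|_2\big).\tag{4.8}$$

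This involves only joint laws, so it holds for variables in $L^2(\Omega^1)$. By continuity, it holds for $t=T$ as well.

*Third step.* Call $\boldsymbol\zeta\in L^2(\Omega^1)$ a *root* at $(t,\Xi)$ if $\mathbf A_t(\Xi,\boldsymbol\zeta)=0$. By (4.8), a root is unique. Comparison with $\boldsymbol\zeta'=0$ and (Hσ) give $\|\boldsymbol\zeta\|_2\le C$.

Suppose that $(\zeta,\tilde\zeta)$ is a root at $(t,(\xi,\tilde\xi))$. For almost every $\omega$, the pairs $(\zeta,\zeta(\omega))$ and $(\zeta,\tilde\zeta(\omega))$ are then roots at $(t,(\xi,\xi(\omega)))$ and $(t,(\xi,\tilde\xi(\omega)))$. Hence roots are uniformly bounded in $L^\infty$, and so are the corresponding volatilities.

Consequently, if $\boldsymbol\zeta_j$ is a root at $(t_j,\Xi_j)\to(t,\Xi)$, then $\mathbf A_t(\Xi,\boldsymbol\zeta_j)\to0$ in $L^2$. By (4.8), $\boldsymbol\zeta_j$ converges to a root at $(t,\Xi)$. For $t<T$ and $\Xi\in L^2(\mathcal F_0)$, (4.7) provides such a sequence: take $\Xi_j=\mathbf X_{t_j}(\omega^0,\cdot)$ for a typical $\omega^0$ and suitable $t_j\downarrow t$. The case $t=T$ follows by a further limit.

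By the observation on frozen values and by uniqueness, the tagged component of the root at $(t,(\xi,x))$ is a constant $V(x)$. The same observation shows that the first component is $V(\xi)$. So $V$ solves (2.3), and it provides the root for every variable with the law of $\xi$. It therefore depends on $\xi$ only through its law. Its continuity follows from the preceding paragraph. Finally, (4.7) and (4.8) give the remaining assertions. ∎

From now on, we use the continuous version $\mathbf Z_s=\mathbf V_s(\mathbf X_s)$. Both $\mathbf Z$ and $\mathbf X^\circ$ are bounded, and $U$ is Lipschitz. Gronwall's lemma thus gives

$$\|(\Theta^{t,\Xi}-\Theta^{t,\Xi'})^*\|_p\le C_p(1+\|\Xi-\Xi'\|_p),\qquad p\ge2.\tag{4.9}$$

### 4.4. A Lipschitz estimate for $W_4$

A *state* is a pair $\Xi=(\xi,x)$ with $\xi\in L^2(\mathcal F_0)$ and $x$ deterministic. For states $\Xi$ and $\Gamma=(\chi,e)$, put

$$DU(t,\Xi)\Gamma=\partial_xU(t,x,[\xi])\,e+\mathbb E[\partial_\mu U(t,x,[\xi])(\xi)\,\chi].$$

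For general random $\Xi$ and $\Gamma$, each component of $\mathbf P_t(\Xi)\Gamma$ at a point $\omega$ has this form. Indeed, one uses the sections $\xi(\omega^0,\cdot)$ and $\chi(\omega^0,\cdot)$, together with values taken at $\omega$. So an estimate on $DU$ involving the norms $\|\cdot\|_p$ gives a pointwise estimate on $\mathbf P$ involving the quantities $|\cdot|_p$.

**Lemma 4.8.** *There is a bounded nondecreasing function $\varpi$, with $\varpi(0+)=0$, such that for all $t$ and all states,*

$$|DU(t,\Xi)\Gamma-DU(t,\Xi')\Gamma|\le\varpi(\|\Xi-\Xi'\|_2)\,\|\Gamma\|_4.$$

*Proof.* Let $\|\Gamma\|_4\le1$. For $0<r\le1$, set

$$\Delta_r=\Theta^{t,\Xi+r\Gamma}-\Theta^{t,\Xi},\qquad E_r=\mathcal L(\Delta_r/r).$$

Stability and (4.9) give $\|\Delta_r\|_{\mathbb L^2}\le Cr$ and $\|\Delta_r\|_{\mathbb L^4}\le C$. By (4.1), $r|E_r|$ is bounded both by $C|\Delta_r|_2$ and by $C|\Delta_r|_2^{3/2}$. Hence

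$$\|E_r\|_{\mathbb L^2}\le C,\qquad\|E_r\|_{\mathbb L^4}\le Cr^{-1},\qquad\|E_r\|_{\mathbb L^{4/3}}\le Cr^{1/2}.$$

Choose $r_j=2^{-4^j}$. For $i<j$, Hölder's inequality gives

$$|\langle E_{r_i},E_{r_j}\rangle_{\mathbb L^2}|\le Cr_i^{-1}r_j^{1/2}\le Cr_j^{1/4}.$$

It follows that $\|\sum_{j\le N}E_{r_j}\|_{\mathbb L^2}^2\le CN$.

The average $a_N=N^{-1}\sum_{j=1}^N\Delta_{r_j}/r_j$ has the same forward initial value as $\partial_\Gamma\Theta$. Using Lemma 4.4(i), we obtain

$$\|\partial_\Gamma\Theta-a_N\|\le CN^{-1/2},\qquad\|a_N\|_{\mathbb L^4}\le C/r_N.$$

Now let $\Theta'=\Theta^{t,\Xi'}$. Lemma 4.4(i) for $\mathcal L'$ and (4.1) give

$$\|\partial_\Gamma\Theta-\partial_\Gamma\Theta'\|\le C\big\|(1\wedge|\Theta-\Theta'|_2)\,|\partial_\Gamma\Theta|_2\big\|_{\mathbb L^2}\le C\big(N^{-1/2}+r_N^{-1}\|\Xi-\Xi'\|_2^{1/2}\big).$$

It remains to take the infimum over $N$. ∎

**Lemma 4.9.** *For every $\varepsilon>0$ there is $\tau_\varepsilon\in(0,1]$ such that, whenever $t'-t\le\tau_\varepsilon$,*

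$$\mathbb E\int_t^{t'}|\theta^{t,x,\mu}_s-\theta^{t,x',\mu'}_s|^2ds\le\varepsilon^2\big(|x-x'|+W_4(\mu,\mu')\big)^2.$$

*Proof.* Put $\tau=t'-t$, and let $\Xi,\Gamma$ be states with $\|\Gamma\|_4\le1$. Let $\bar{\mathbf X}$ solve, in $L^2(\mathcal F_0)$, the ordinary differential equation

$$\frac{d}{ds}\bar{\mathbf X}_s=\mathbf b(\phi_s,[\phi_s]),\qquad\phi_s=(\bar{\mathbf X}_s,\mathbf U_s(\bar{\mathbf X}_s),0),\qquad\bar{\mathbf X}_t=\Xi.$$

Since $\mathbf Z$ and $\mathbf X^\circ$ are bounded, $\|\mathbf X_{t'}-\bar{\mathbf X}_{t'}\|_2\le C\sqrt\tau$, uniformly in $\Xi$.

The triple $\bar\vartheta=(\Gamma,\mathbf P_{t'}(\bar{\mathbf X}_{t'})\Gamma,0)$ is constant in time and adapted. Apply (4.4) to $\partial_\Gamma\Theta-\bar\vartheta$, and estimate the terminal term by Lemma 4.8. This gives

$$\mathbb E\int_t^{t'}|\partial_\Gamma\Theta_s|^2ds\le C\tau+C\big\|\varpi(|\mathbf X_{t'}-\bar{\mathbf X}_{t'}|_2)\big\|_4^2.$$

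The right-hand side tends to $0$ with $\tau$, uniformly in $t$, $\Xi$ and $\Gamma$. We conclude by integrating along the segment joining two states. ∎

The next lemma is a form of Garsia's energy inequality.

**Lemma 4.10.** *Let $\vartheta=(\mathcal X,\mathcal Y,\mathcal Z)$ be a triple on $[t,t']$, with $t'-t\le1$. Let $a\ge0$ be adapted, and assume that $\vartheta^*$ and $a^*$ are in $L^4$. Suppose that*

$$|\mathcal X^\bullet_s|+|\mathcal X^\circ_s|\le C_0(|\vartheta_s|_2+a_s),\qquad\mathbb E_s\int_s^{t'}|\vartheta_r|^2dr\le C_0(\varepsilon^2|\mathcal X_s|_4^2+a_s^2).$$

*Put $S=(\int_t^{t'}|\vartheta_s|^2ds)^{1/2}$. There are $\varepsilon_0>0$ and $C$, depending only on $C_0$, such that for $\varepsilon\le\varepsilon_0$,*

$$\|\mathcal X^*\|_4\le C(\|\mathcal X_t\|_4+\|a^*\|_4),\qquad\|S\|_4\le C(\varepsilon\|\mathcal X_t\|_4+\|a^*\|_4).$$

*Proof.* We have

$$\mathbb ES^4=2\,\mathbb E\int_t^{t'}|\vartheta_s|^2\,\mathbb E_s\Big[\int_s^{t'}|\vartheta_r|^2dr\Big]ds\le2C_0\,\mathbb E\big[S^2(\varepsilon^2|\mathcal X^*|_4^2+(a^*)^2)\big].$$

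Thus $\|S\|_4\le C(\varepsilon\|\mathcal X^*\|_4+\|a^*\|_4)$. The BDG inequality gives $\|\mathcal X^*\|_4\le\|\mathcal X_t\|_4+C(\|S\|_4+\|a^*\|_4)$. All these norms are finite, so the term containing $\varepsilon$ can be absorbed. ∎

**Proposition 4.11.** *The function $V$ is Lipschitz in $(x,\mu)$ for $W_4$, uniformly in time. Moreover,*

$$\|(\Theta^{t,\Xi}-\Theta^{t,\Xi'})^*\|_4\le C\|\Xi-\Xi'\|_4.\tag{4.10}$$

*Proof. First step.* Let $\Delta\Theta=\Theta^{t,\Xi}-\Theta^{t,\Xi'}$, where $\Xi,\Xi'\in L^2(\mathcal F_t)$ have their difference in $L^4$. Let $t'-t\le\tau_\varepsilon$. Lemmas 4.2 and 4.9, used at the initial time $s$, give

$$\mathbb E_s\int_s^{t'}|\Delta\Theta_r|^2dr\le2\varepsilon^2|\Delta\mathbf X_s|_4^2.$$

By (4.9), Lemma 4.10 applies with $a=0$. For small $\varepsilon$, we obtain on $[t,t']$

$$\|(\Delta\mathbf X)^*\|_4\le C\|\Xi-\Xi'\|_4,\qquad\Big\|\Big(\int_t^{t'}|\Delta\Theta_s|^2ds\Big)^{1/2}\Big\|_4\le C\varepsilon\|\Xi-\Xi'\|_4.\tag{4.11}$$

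By Fatou's lemma, $\partial_\Gamma\Theta$ satisfies the same bounds, with $\|\Gamma\|_4$ on the right.

*Second step.* For a time $s$, consider the following property, required for all states:

$$|DU(s,\Xi)\Gamma-DU(s,\Xi')\Gamma|\le M(\|\Xi-\Xi'\|_4+\rho)\|\Gamma\|_4.\tag{4.12}$$

Assume it, and test (4.5) with $\boldsymbol\zeta=\mathbf V_s(\Xi')$. The corresponding volatility is bounded, so (4.12) applies to its columns. We get

$$|V(s,x,[\xi])-V(s,x',[\xi'])|\le C(1+M)(\|\Xi-\Xi'\|_4+\rho).\tag{4.13}$$

*Third step.* Suppose that (4.12) holds at time $t'$ with $\rho=0$ and a constant $M'$. This is true for $t'=T$, by (H).

Fix $\rho>0$. Let $M$ be the best constant in (4.12) over the times $s\in[(t'-\tau_\varepsilon)^+,t']$. It is finite because $DU$ is bounded. For $t$ in this interval and two states $\Xi,\Xi'$, (4.13) gives

$$|\Delta\Theta_s|_2\le C(1+M)(|\Delta\mathbf X_s|_4+\rho),\qquad s\in[t,t'].$$

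Apply (4.4), linearized at $\Xi'$, to $\partial_\Gamma\Theta^{t,\Xi}-\partial_\Gamma\Theta^{t,\Xi'}$. By (4.1), the running term is at most $C|\Delta\Theta_s|_2|\partial_\Gamma\Theta_s|_2$. The terminal term is at most $CM'|\Delta\mathbf X_{t'}|_4|\partial_\Gamma\mathbf X_{t'}|_4$. The Cauchy-Schwarz inequality and (4.11) now yield

$$M\le CM'+C\varepsilon(1+M),$$

where $C$ depends on none of $\varepsilon$, $\rho$, $M$ and $M'$.

Fix $\varepsilon$ with $C\varepsilon\le1/2$. Then $M\le2CM'+1$ for every $\rho>0$, and we may let $\rho\to0$. Finitely many backward steps prove (4.12) and (4.13) on $[0,T]$ with $\rho=0$. Iterating the first bound in (4.11) then gives (4.10). ∎

### 4.5. From $W_4$ to $W_1$

The Lions derivative of the flow describes the displacement of an infinitesimal mass. To bound it, we need estimates in terms of $W_1$.

We shall use the following remark twice. Consider a norm that is lower semicontinuous with respect to $\|\cdot\|$. Suppose that it bounds $\theta^{t,x,[\xi]}-\theta^{t,x',[\xi']}$ by $C(|x-x'|+\|\xi-\xi'\|_1)$ whenever $\xi-\xi'$ is bounded. Then it bounds $\partial_x\theta$ and $\partial_\mu\theta(v)$ uniformly. To see this, differentiate, use normalized indicators as in Lemma 4.5, and reach the points $v$ outside the support by continuity in $\mu$.

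**Proposition 4.12.** *The function $V$ is Lipschitz in $(x,\mu)$ for $W_1$, uniformly in time. For every finite $p$, the derivatives $\partial_x\theta$ and $\partial_\mu\theta(v)$ are bounded and continuous in $\mathbb L^p$. The difference quotients of the flow in bounded directions converge in $\mathbb L^p$.*

*Proof. First step.* Let $\xi,\xi'\in L^2(\mathcal F_0)$ have laws $\mu,\mu'$ and a bounded difference. Omitting the initial time, put

$$\vartheta=\big(\theta^{\xi',\mu'}-\theta^{\xi',\mu},\ \theta^{x,\mu'}-\theta^{x,\mu}\big),\qquad a_s=\hat{\mathbb E}\big|\hat\theta^{\xi,\mu}_s-\hat\theta^{\xi',\mu}_s\big|.$$

Apply (4.10) to deterministic tagged particles, and use Minkowski's inequality in the label. This gives $\|a^*\|_4\le C\|\xi-\xi'\|_1$.

We check the assumptions of Lemma 4.10 on intervals of length $\tau_\varepsilon$. Integrability follows from (4.10). The first inequality holds because the coefficients are Lipschitz for $W_1$.

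For the second, restart at time $s$, and pass from the measure $[X^{\xi,\mu}_s]$ to $[X^{\xi',\mu'}_s]$ through $[X^{\xi',\mu}_s]$. The first change has size at most $a_s$ in $W_1$, so it contributes $Ca_s^2$ by Proposition 4.6. The second change, together with the change of position, contributes $C\varepsilon^2|\mathcal X_s|_4^2$ by Lemma 4.9.

Iterating Lemma 4.10, we bound $\vartheta$ by $C\|\xi-\xi'\|_1$ in the norm

$$\|\vartheta\|_\sharp=\|\mathcal X^*\|_4+\Big\|\Big(\int_t^T|\vartheta_s|^2ds\Big)^{1/2}\Big\|_4.$$

By (4.10) and the remark, $\|\partial_x\theta\|_\sharp+\|\partial_\mu\theta(v)\|_\sharp\le C$.

*Second step.* Suppose that $|x-x'|+|v-v'|+\|\xi-\xi'\|_\infty\le r$. By (4.1) and (4.10),

$$\|(\mathcal L'-\mathcal L)\vartheta\|_{\mathbb L^2}\le Cr\|\vartheta\|_\sharp.$$

We use this with (4.2), (4.3) and Lemma 4.4(i). It shows first that $\partial_x\theta$ changes by at most $Cr$ in the norm $\|\cdot\|$. By (4.10), the source $(J^\xi(v),J^x(v))$ then changes by at most $Cr$ in $\mathbb L^2$. So $\partial_\mu\theta$ also changes by at most $Cr$. In particular,

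$$|\partial_\mu U(t,x,[\xi])(v)-\partial_\mu U(t,x',[\xi'])(v')|\le Cr.\tag{4.14}$$

*Third step.* Now let $\xi,\xi'$ be arbitrary, with laws $\mu,\mu'$, and let $\Gamma=(\chi,e)$ be bounded by $1$. Put $\xi_\lambda=\xi+\lambda(\xi'-\xi)$. By (4.14), the function

$$\lambda\longmapsto U(t,x+re,[\xi_\lambda+r\chi])-U(t,x,[\xi_\lambda])$$

has derivative at most $Cr\|\xi-\xi'\|_1$. Integrate in $\lambda$, divide by $r$, and let $r\to0$. We obtain

$$|DU(t,(\xi,x))\Gamma-DU(t,(\xi',x))\Gamma|\le C\|\xi-\xi'\|_1.\tag{4.15}$$

Test (4.5) at $\Xi=(\xi,x)$ with $\boldsymbol\zeta=(V(t,\xi,\mu'),V(t,x,\mu'))$. Since $V$ is Lipschitz in $x$, the two variables

$$\big(\xi,U(t,\xi,\mu),V(t,\xi,\mu')\big)\qquad\text{and}\qquad\big(\xi',U(t,\xi',\mu'),V(t,\xi',\mu')\big)$$

are within $C\|\xi-\xi'\|_1$ in $L^1$. So are the corresponding volatilities, which are bounded.

Each component of $\mathbf A_t(\Xi,\boldsymbol\zeta)$ is evaluated at a position $y$, equal to $\xi(\omega)$ or to $x$. Compare it with equation (2.3) at $(t,y,\mu')$, with the integral written in terms of $\xi'$. By (4.15) and the boundedness of $\partial_xU$ and $\partial_\mu U$, we get $|\mathbf A_t(\Xi,\boldsymbol\zeta)|\le C\|\xi-\xi'\|_1$ pointwise. Hence

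$$|V(t,x,\mu)-V(t,x,\mu')|\le CW_1(\mu,\mu').$$

*Fourth step.* After substituting $U$ and $V$, the forward equation has coefficients that are Lipschitz in $(x,\mu)$ for $W_1$. Let $\xi-\xi'$ be bounded and $p\ge2$. Put

$$\psi(s)=\Big\|\sup_{r\le s}W_1([X^{t,\xi}_r],[X^{t,\xi'}_r])\Big\|_p,$$

which is finite by (4.9). The standard estimate for Lipschitz equations gives

$$\Big\|\sup_{r\le s}|X^{t,y,\mu}_r-X^{t,y',\mu'}_r|\Big\|_p\le C_p|y-y'|+C_p\Big(\int_t^s\psi(r)^2dr\Big)^{1/2}.$$

Integrate against the law of $(\xi,\xi')$. The inequalities of Minkowski and Gronwall give $\psi(T)\le C_p\|\xi-\xi'\|_1$. Therefore

$$\|(\theta^{t,x,\mu}-\theta^{t,x',\mu'})^*\|_p\le C_p(|x-x'|+\|\xi-\xi'\|_1).$$

The remark gives the $\mathbb L^p$ bounds on the derivatives. Continuity and convergence follow by interpolation with $\mathbb L^2$. ∎

### 4.6. Second-order derivatives

By (H), Proposition 4.12 and the chain rule, $H^y$ and $\hat H^{y,u}$ are of class $\mathcal C^1_b$ in every $\mathbb L^p$, $p<\infty$. For $\hat H$, this space includes the duplicate of $\Omega^1$. For instance, for $s\ge t$,

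$$\partial_\mu H^y(v)=\partial^2_{ww}h\ \partial_\mu\theta^y(v)+\hat{\mathbb E}\big[\partial_\mu\partial_wh(\hat\theta^v)\,\partial_x\hat\theta^v\big]+\int\hat{\mathbb E}\big[\partial_\mu\partial_wh(\hat\theta^u)\,\partial_\mu\hat\theta^u(v)\big]d\mu(u),$$

where the derivatives of $h$ are taken at $(\theta^y,\nu)$.

**Lemma 4.13.** *Let $\vartheta$ be a field depending on $(t,\mu)$ and on a Euclidean parameter $a$, with $\mathcal X_0$ constant. Assume that it is bounded and continuous in all variables, both for $\|\cdot\|$ and in every $\mathbb L^p$, $p<\infty$. If $F=\mathcal M^\iota\vartheta$ is of class $\mathcal C^1_b$ in $\mathbb L^2$ as a function of $(t,y,a,\mu)$, then $\vartheta$ is of class $\mathcal C^1_b$ for $\|\cdot\|$.*

*Proof. First step.* Keep $\xi$ fixed, and move $(x,a)$ along a line with parameter $\varepsilon$. Denote the resulting pairs $(\iota\vartheta^\xi,\vartheta^x)$ and $(\iota F^\xi,F^x)$ by $\boldsymbol\vartheta_\varepsilon$ and $\mathbf F_\varepsilon$. By (4.2),

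$$\mathcal L_\varepsilon(\boldsymbol\vartheta_\varepsilon-\boldsymbol\vartheta_0)=\mathbf F_\varepsilon-\mathbf F_0-(\mathcal L_\varepsilon-\mathcal L_0)\boldsymbol\vartheta_0.$$

After division by $\varepsilon$, the right-hand side converges in $\mathbb L^2$, by Hölder's inequality. Its limit is bounded and continuous in all variables. Parts (i) and (iii) of Lemma 4.4 show that $\vartheta$ has bounded continuous derivatives in $(y,a)$.

*Second step.* Let $\chi$ be bounded, and now use the index $\varepsilon$ for the measure $[\xi+\varepsilon\chi]$. The field $q_\varepsilon=(\vartheta_\varepsilon-\vartheta_0)/\varepsilon$ satisfies

$$\mathcal M^\iota_\varepsilon q_\varepsilon=\varepsilon^{-1}\big(F_\varepsilon-F_0-(\mathcal M^\iota_\varepsilon-\mathcal M^\iota_0)\vartheta_0\big).$$

The right-hand side converges in $\mathbb L^2$, boundedly and locally uniformly in $y$. Its limit is $\bar J^y[\chi]$, where

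$$\bar J^y(v)=\partial_\mu F^y(v)+\partial_\mu H^y(v)\,\vartheta^y+\iota\int\hat{\mathbb E}\big[\partial_\mu\hat H^{y,u}(v)\,\hat\vartheta^u\big]d\mu(u)+\iota\,\partial_v\hat{\mathbb E}\big[\hat H^{y,v}\hat\vartheta^v\big].$$

The last term exists by the first step. The kernel $\bar J$ is bounded and continuous in $\mathbb L^2$.

By (4.2) and Lemma 4.4(iii), the pair $(\iota q_\varepsilon^{\xi+\varepsilon\chi},q^x_\varepsilon)$ converges. Its limit has $\mathcal X_0=0$ and linearized residual $(\iota\bar J^\xi[\chi],\bar J^x[\chi])$. Lemma 4.5 then provides the required kernel for $\vartheta$. ∎

*Proof of Theorem 2.3(i).* Apply Lemma 4.13 to $\partial_x\theta$, with $\iota=0$ and $F=0$. It follows that the kernel $J$ in (4.3) is of class $\mathcal C^1_b$ in $\mathbb L^2$. Apply the lemma again to $\partial_\mu\theta(v)$, with $\iota=1$ and $a=v$. Evaluating the backward components at the initial time, we find that all first and second derivatives of $U$ in $(x,\mu)$ are bounded and jointly continuous.

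For $\tau>0$, the backward equation gives

$$U(t,x,\mu)=\mathbb E\Big[U\big(t+\tau,X^{t,x,\mu}_{t+\tau},[X^{t,\xi}_{t+\tau}]\big)+\int_t^{t+\tau}f(\theta^{t,x,\mu}_s,[\theta^{t,\xi}_s])\,ds\Big].$$

Expand the first term by the chain rule for the time independent function $U(t+\tau,\cdot,\cdot)$. Divide by $\tau$ and let $\tau\to0$. Since $V$ and the derivatives of $U$ are continuous, (2.2) holds with the right derivative in time.

This right derivative is continuous, and so is $U$. Hence $U\in\mathcal C^{1,2}_b$. The remaining assertions are contained in Propositions 4.7 and 4.12. ∎

## 5. Large population stochastic control – proof of Theorem 2.5

### 5.1. The stability criteria

*Proof of (i).* Let $T\le c\le1$. Given $\theta$, define $\theta'=\Phi(\theta)$ as follows. Integrate the forward equation from $\xi$, with the coefficients evaluated at $\theta$. Then solve the backward equation with driver $f(\theta,[\theta])$ and terminal value $g(X'_T,[X'_T])$. We use the norm

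$$N(\theta)=\Big(\mathbb E\int_t^T|Z_s|^2ds\Big)^{1/2}+c^{1/4}\sup_s(\|X_s\|_2+\|Y_s\|_2).$$

For two inputs, put $N=N(\Delta\theta)$. Itô's isometry gives, with $C=C(L)$,

$$\sup_s\|\Delta X'_s\|_2\le(\ell_\sigma+Cc^{1/4})N,\qquad\sup_s\|\Delta Y'_s\|_2\le CN,$$

$$\Big(\mathbb E\int_t^T|\Delta Z'_s|^2ds\Big)^{1/2}\le\ell_g\|\Delta X'_T\|_2+Cc^{1/2}N.$$

So $\Phi$ has Lipschitz constant $\kappa+Cc^{1/4}$, which is less than $1$ for small $c$. Its fixed point is $\theta^{t,\xi}$.

Every triple satisfies $N(\theta-\Phi(\theta))\le C(\|X_t-\xi\|_2+\|\mathcal R\theta\|_{\mathbb L^2})$. By contraction, a bound of the same form holds for $N(\theta-\theta^{t,\xi})$. The BDG inequality then gives (2.1). ∎

*Proof of (ii).* The preceding argument uses the terminal condition only as a Lipschitz map on $L^2$. We may thus apply it with the map $\xi\mapsto Y^{t',\xi}_{t'}$, on any interval $[t,t']$ shorter than a fixed length. By uniqueness, the fixed point is the restriction of $\theta^{t,\xi}$. Hence, on $[t,t']$,

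$$\|\theta-\theta^{t,\xi}\|\le C\big(\|X_t-\xi\|_2+\|\mathcal R\theta\|_{\mathbb L^2}+\|Y_{t'}-Y^{t',X_{t'}}_{t'}\|_2\big).$$

Take $\xi=X_t$ and proceed backwards along a partition. This bounds the last term by $C\|\mathcal R\theta\|_{\mathbb L^2}$ at every point of the partition. Proceeding forwards then gives (2.1). ∎

*Proof of (iii).* For $\lambda\in[0,1]$, put $\mathcal R_\lambda\theta=\mathcal I\theta-\lambda h(\theta,[\theta])$. For two triples, set $r=\|\Delta X_t\|_2+\|\Delta\mathcal R_\lambda\theta\|_{\mathbb L^2}$. Itô's formula for $\langle G\Delta X,\Delta Y\rangle$ gives

$$\lambda\Big(q_g+\int_t^Tq_s\,ds\Big)\le Cr\|\Delta\theta\|.$$

In case (a), the forward equation then bounds $\mathbb E\sup_s|\Delta X_s|^2$ by $C(r^2+r\|\Delta\theta\|)$. The backward equation gives the same bound for $(\Delta Y,\Delta Z)$. In case (b), we use the two equations in the opposite order. In both cases, $\|\Delta\theta\|\le Cr$, uniformly in $\lambda$.

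The problem $X_t=\xi$, $\mathcal R_\lambda\theta=J$ is solvable for every adapted $J\in\mathbb L^2$ when $\lambda=0$. We have $\mathcal R_{\lambda'}\theta=\mathcal R_\lambda\theta-(\lambda'-\lambda)h(\theta,[\theta])$. So the contraction principle extends solvability from $\lambda$ to $\lambda'$ in steps of a fixed size. At $\lambda=1$, we obtain stability. ∎

### 5.2. Games and control with controlled common noise

Let each player choose a drift control $\alpha$ and a volatility control $\beta$:

$$dX_s=(b_1X_s+b_2\alpha_s)\,ds+(\sigma_1+\sigma_2\beta_s)\,dW_s.$$

Here $\sigma_1$ is a constant matrix and $b_1,b_2,\sigma_2$ are linear maps, with no rank condition. The control $\beta$ acts on both noises. The running cost is $F_0(x,\mu)+F_1(x,\alpha)+F_2(x,\beta)$, and the terminal cost is $G_0(x,\mu)$.

For the mean field game, let $f_0=\partial_xF_0$ and $g=\partial_xG_0$. For the McKean-Vlasov control problem, let $f_0$ and $g$ be the Lions derivatives of $\int F_0\,d\mu$ and $\int G_0\,d\mu$.

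**Assumption (HC).** The functions $f_0$ and $g$ are in $\mathcal C^2_b$, and their lifts $X\mapsto f_0(X,[X])$ and $X\mapsto g(X,[X])$ are monotone on $L^2$. The functions $F_1,F_2$ are $C^3$, with bounded derivatives of orders two and three. For some $c>0$, the functions $F_1-\frac c2|\alpha|^2$ and $F_2-\frac c2|\beta|^2$ are convex. Finally, $\partial_\beta F_2(x,0)$ is bounded.

Define $\bar\alpha(x,y)$ and $\bar\beta(x,z)$ by

$$b_2^\dagger y+\partial_\alpha F_1(x,\bar\alpha)=0,\qquad\sigma_2^\dagger z+\partial_\beta F_2(x,\bar\beta)=0.$$

In both problems, the Pontryagin system is (1.1) with

$$b=b_1x+b_2\bar\alpha,\qquad\sigma=\sigma_1+\sigma_2\bar\beta,\qquad f=b_1^\dagger y+\partial_xF_1(x,\bar\alpha)+\partial_xF_2(x,\bar\beta)+f_0(x,\mu).$$

**Theorem 5.1.** *Under (HC), for every $T>0$, the master equation of this system has a unique regular solution. The feedbacks $\bar\alpha(x,U(t,x,\mu))$ and $\bar\beta(x,V(t,x,\mu))$ are Lipschitz in $(x,\mu)$ for $W_1$, uniformly in time.*

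The unknown $U$ is here the decoupling field of the adjoint process. We do not discuss the scalar equation for the value function.

*Proof.* The implicit function theorem gives (H). Since $|\bar\beta(x,0)|\le c^{-1}|\partial_\beta F_2(x,0)|$, (Hσ) holds.

Take $G=I$ in Theorem 2.5(iii). Then $q_g\ge0$. In $q$, the terms containing $b_1$ cancel. The equations for $\bar\alpha$ and $\bar\beta$ give

$$q=\mathbb E\big[\langle\Delta f_0,\Delta X\rangle+\langle\Delta\nabla F_1,\Delta(X,\bar\alpha)\rangle+\langle\Delta\nabla F_2,\Delta(X,\bar\beta)\rangle\big]\ge c\big(\|\Delta\bar\alpha\|_2^2+\|\Delta\bar\beta\|_2^2\big).$$

So condition (a) holds. The Lipschitz property follows from Theorem 2.3(i). ∎

## 6. Appendix

### 6.1. Proof of Lemma 4.1

Fix $(t,\xi,\tilde\xi)$, and put $\bar\theta=\theta^{t,\xi}$. Let $\tilde{\mathcal R}\theta=\mathcal I\theta-h(\theta,[\bar\theta])$ be the residual of the tagged equation. Split the labels into $N$ sets $B_1,\dots,B_N$ of equal probability.

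Let $\bar\theta^i$ solve (1.1) from the initial value $\xi+\mathbf 1_{B_i}(\tilde\xi-\xi)$, and put $\theta^N=\sum_i\mathbf 1_{B_i}\bar\theta^i$. Stability gives

$$\sum_i\|\bar\theta^i-\bar\theta\|^2\le K^2\|\tilde\xi-\xi\|_2^2.$$

On $B_i$, we have $|\tilde{\mathcal R}\theta^N|\le CW_2([\bar\theta^i],[\bar\theta])$, and this bound does not depend on the label. Hence

$$\|\tilde{\mathcal R}\theta^N\|_{\mathbb L^2}\le CN^{-1/2}\|\tilde\xi-\xi\|_2.$$

Now let $\theta$ be any triple. The triple $\bar\theta+\mathbf 1_{B_i}(\theta-\bar\theta)$ has residual $\mathbf 1_{B_i}\tilde{\mathcal R}\theta+e_i$ for (1.1). Since $h$ is Lipschitz for $W_1$, the Cauchy-Schwarz inequality gives

$$\|e_i\|_{\mathbb L^2}\le CN^{-1/2}\|\mathbf 1_{B_i}(\theta-\bar\theta)\|.$$

Compare this triple with $\bar\theta^i$ by (2.1), restrict to $B_i$, and sum the squares over $i$. We obtain

$$\|\theta-\theta^N\|\le K\big(\|X_t-\tilde\xi\|_2+\|\tilde{\mathcal R}\theta\|_{\mathbb L^2}\big)+CN^{-1/2}\|\theta-\bar\theta\|.$$

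Taking $\theta=\theta^{N'}$ shows that $(\theta^N)$ is Cauchy. Its limit solves the tagged equation, and that equation satisfies (2.1).

For an arbitrary doubled triple $(\theta,\tilde\theta)$, first estimate $\theta-\bar\theta$ by (2.1). The tagged residual differs from $\tilde{\mathcal R}\tilde\theta$ by at most $C\|\theta-\bar\theta\|$. The estimate for the tagged equation then completes the proof. ∎

### 6.2. Proof of Lemma 4.2

Let $\xi\in L^2(\mathcal F_0)$ have law $\mu$, and let $\theta^x$ be the tagged solution from $x$. Composing a solution with a measure preserving automorphism of the paths of $W^0$, or of $W^1$, on $[0,t]$ gives another solution. By uniqueness, the solutions do not depend on these paths. For the same reason, $\theta^x$ does not depend on the label.

The tagged solution from $\tilde\xi\in L^2(\mathcal F_t)$ is $\theta^x|_{x=\tilde\xi}$. This is clear for simple $\tilde\xi$, and follows in general from Lipschitz continuity. In particular, $\theta^{t,\xi}=\theta^x|_{x=\xi}$.

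If $\xi'\in L^2(\mathcal F_t)$ and $[\xi']=\mu$, then $\theta^x|_{x=\xi'}$ has the same conditional laws as $\theta^{t,\xi}$. So it solves (1.1). Thus $\theta^x=\theta^{t,x,\mu}$ depends on $\xi$ only through $\mu$, and it is Lipschitz by Lemma 4.1.

The formula is now proved when $[\xi]$ is deterministic. By pasting along events determined by $W^0$ on $[0,t]$, it holds when $[\xi]$ takes finitely many values. The general case follows by density. ∎

### 6.3. Proof of Lemma 4.3

Let $\gamma=\mathbf Y_{t'}-\mathbf U_{t'}(\mathbf X_{t'})$. Extend $\Theta$ to $[t',T]$ by $\Theta^{t',\mathbf X_{t'}}+(0,\gamma,0)$. Then subtract $\int_t^{\cdot\wedge t'}r^b\,ds$ from the forward component, and add $\int_t^{\cdot\wedge t'}r^f\,ds$ to the backward one.

Put $D=|\gamma|+\int_t^{t'}(|r^b|+|r^f|)\,ds$. The new triple is within $D$ of $\Theta$ on $[t,t']$. Its residual on $[t,T]$ is bounded by $\mathbf 1_{[t,t')}|r^\sigma|+C|D|_2$. It remains to apply Lemma 4.1. ∎

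### 6.4. Proof of Proposition 2.6

The profile below is modelled on the cone of Lawson and Osserman [12]. Recovering the coefficients from the solution is a familiar device in counterexamples for systems; see [13].

Identify $\mathbb R^4$ with $\mathbb C^2$, and consider the Hopf map

$$\mathsf H(x)=\big(|x_1|^2-|x_2|^2,\ 2\operatorname{Re}x_1\bar x_2,\ 2\operatorname{Im}x_1\bar x_2\big).$$

Its components are $\langle S_jx,x\rangle$, with $S_j$ symmetric, traceless, and $S_j^2=I$. Also, $\mathsf H(ix)=\mathsf H(x)$ and $|\mathsf H(x)|=|x|^2$. For $t>0$, put

$$\rho=(t+|x|^2)^{1/2},\qquad p=x/\rho,\qquad u(t,x)=\mathsf H(x)/\rho.$$

Direct differentiation gives

$$2\partial_tu=-\frac{\mathsf H}{\rho^3},\qquad\Delta u=(3|p|^2-8)\frac{\mathsf H}{\rho^3},\qquad D^2u(ip,ip)=(2-|p|^2)\frac{\mathsf H}{\rho^3}.$$

Hence $\partial_tu+\frac12a(p):D^2u=0$, where

$$a(p)=I+\frac{9-3|p|^2}{2-|p|^2}\ ip\otimes ip.$$

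Moreover, $\nabla u_j=2S_jp-\mathsf H_j(p)p$ is bounded, and $\sum_jS_j\nabla u_j=(6-|p|^2)p$. The map $p\mapsto(6-|p|^2)p$ is a diffeomorphism on $\{|p|<\sqrt2\}$. So $p=\pi(Du)$ for a smooth map $\pi$ with $|\pi|\le6/5$. Put $\Sigma=(a\circ\pi)^{1/2}$. This function is smooth and bounded, and $\Sigma\ge I$.

Take $d=n=4$ and $m=7$, with no common noise. Write $z=(z',z'')$, where $z'$ consists of the first four rows. Choose a smooth compactly supported map $k$ such that $k(S,MS)=M$ whenever $S$ is in the range of $\Sigma$ and $|M|\le\sup|Du|$. It is obtained by cutting off $z''(z')^{-1}$. Define

$$\sigma=\Sigma\circ k,\qquad U(t,x)=(x,u(t,x)),\qquad V=\partial_xU\,\Sigma(Du),\qquad g=U(T,\cdot).$$

For every $z$, we have $\sigma(\partial_xU\,\sigma(z))=\Sigma(Du)$. Likewise, $\sigma(V)=\Sigma(Du)$. So (2.2) and (2.3) hold for $t>0$, and

$$|z-V|\le|z-\partial_xU\,\sigma(z)|+|\partial_xU|\,\big|\sigma(z)-\sigma(\partial_xU\,\sigma(z))\big|\le C|z-\partial_xU\,\sigma(z)|.$$

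Thus $(U,V)$ is a regular solution on $[t,T]$ for every $t>0$, with the stated uniform bounds.

By Theorem 2.4 and continuity, a regular solution on $[0,T]$ would equal $(x,\mathsf H(x)/|x|)$ at time $0$. The function $\mathsf H(x)/|x|$ is even, homogeneous of degree one and nonzero, so it is not differentiable at the origin. ∎
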